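\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\theoremstyle{remark}
\newtheorem{eg}{Example}

\newcommand{\OS}{\Omega^{\mathrm{spin}}}
\newcommand{\OR}{\widetilde\Omega^{\mathrm{spin}}}
\newcommand{\OF}{\Omega^{\mathrm{fr}}}
\newcommand{\z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathcal K}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}

\begin{document}

\title[On $4$-knots with infinite cyclic group]{On $4$-knots with infinite cyclic group and the classification of simple knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the knots $S^4\subset S^6$ with infinite cyclic group. If the second homotopy group $A$ of the complement has no $2$-torsion, complete invariants are the module $A$, the Farber--Levine pairing and a cubic form, and all values occur. In general the last two combine to a single invariant in an algebraically defined group. We also give a bijection between simple $6$-knots and simple $14$-knots, which were classified by Farber. This completes the classification of simple $n$-knots for $n\ge3$. As an application we determine which simple $4$-knots are doubly slice.
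\end{abstract}

\maketitle

\section{Introduction}

Simple knots are the knots whose complement looks like a circle for as long as this is possible for a non-trivial knot. An $n$-knot is an oriented smooth submanifold of $S^{n+2}$ diffeomorphic to $S^n$. For $n=2q-1$ or $n=2q$ it is called \emph{simple} if its exterior $X$ has the homotopy groups of $S^1$ in degrees less than $q$. Levine classified the simple knots of odd dimension $n\ge3$ by Seifert matrices \cite{Le70}. In even dimensions, after work of Kearton \cite{Ke83} and Kojima \cite{Ko}, Farber gave a complete algebraic classification for $n\ge8$ \cite{Fa84}. His method is stable homotopy theory, and $n=4$ and $n=6$ lie outside its range.

In this paper we treat these two dimensions. The main case is $n=4$, where the simple knots are all knots with group $\z$. Hillman and Kearton \cite{HK} studied them through the homotopy type of the exterior and its longitude. They obtained algebraic descriptions for fibred knots with torsion free $\pi_2$ and for spins of fibred simple $3$-knots. As far as we know, the general case has remained open. We will see that it differs from the stable case by a cubic invariant.

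Our approach is that of Kreck and Su \cite{KS} to $5$-manifolds and links in $S^5$. They map the manifold to its second Postnikov stage, which fibres over a wedge of circles. They compute its bordism class from the Wang sequence, writing $\pi_2$ as a direct limit of finitely generated groups, and then apply modified surgery \cite{Kr}. In their situation the bordism class is quadratic, and it is detected by cup products on the universal cover. One dimension higher the Wang sequence gives a linking form and a cubic form.

\smallskip

To state the result let $\Lambda=\z[t,t^{-1}]$. A \emph{knot module} is a finitely generated $\Lambda$-module $A$ on which $t-1$ is invertible. Its torsion subgroup $T$ is finite \cite{Ker, Le77}, and we write $T^\vee=\Hom(T,\Q/\z)$. Let $L(A)$ be the group of $t$-invariant alternating bilinear forms $T^\vee\times T^\vee\to\Q/\z$. Let $C(A)$ be the abelian group with generators $[a]$, $a\in A$, subject to the relations $[ta]=[a]$ and
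\begin{equation}\label{rel}
[0]=0,\qquad [-a]=-[a],\qquad
\sum_{S\subset\{1,2,3,4\}}(-1)^{|S|}\Big[\sum_{i\in S}a_i\Big]=0 .
\end{equation}
Thus $a\mapsto[a]$ is the universal $t$-invariant odd cubic function on $A$. Both $L$ and $C$ are covariant functors.

\begin{theorem}\label{four}
There is a functor $W$ from knot modules to abelian groups, with a natural exact sequence
$$0\to C(A)\to W(A)\to L(A)\to0,$$
such that the following holds.
\begin{enumerate}
\item The isotopy classes of simple $4$-knots are in bijection with the isomorphism classes of pairs $(A,\beta)$, where $A$ is a knot module and $\beta\in W(A)$ has nonsingular image in $L(A)$. Here $A=\pi_2(X)$.
\item For modules without $2$-torsion the sequence splits naturally. The simple $4$-knots without $2$-torsion in $\pi_2(X)$ are therefore in bijection with the isomorphism classes of triples $(A,\ell,\gamma)$, where $A$ is a knot module without $2$-torsion, $\ell\in L(A)$ is nonsingular and $\gamma\in C(A)$ is arbitrary.
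\end{enumerate}
\end{theorem}

We define $W(A)$ as a bordism group. In the Appendix we describe it algebraically for every $A$, in terms of $C(A)$ and a finite group of cochain classes depending only on $T$. When there is $2$-torsion this determines the extension by a finite computation, but we have no closed formula for it.

For $n=6$ there is no cubic term, and the answer is the stable one.

\begin{theorem}\label{six}
For $q\ge3$ there is a bijection between the isotopy classes of simple $2q$-knots and of simple $(2q+8)$-knots which preserves the knot module. In particular simple $6$-knots are classified by the algebraic objects which classify simple $14$-knots in \cite{Fa84}.
\end{theorem}

An $n$-knot is \emph{doubly slice} if it is the equatorial section of a trivial $(n+1)$-knot. Deciding which knots are doubly slice is one of the main problems of high dimensional knot theory (see \cite{OP}). Kearton treated a class of simple knots of even dimension in the stable range \cite{Ke84}, and Levine observed that cup products give obstructions \cite{Le83}. For simple $4$-knots we obtain a complete answer.

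\begin{theorem}\label{appl}
Let $\K$ be a simple $4$-knot with invariant $(A,\beta)$.
\begin{enumerate}
\item $\K$ is doubly slice if and only if there is a decomposition of $\Lambda$-modules $A=A_+\oplus A_-$ such that the projections map $\beta$ to zero in $W(A_+)$ and in $W(A_-)$.
\item Up to the orientations of $\K$ and $S^6$, the knot $\K$ is determined by its exterior.
\end{enumerate}
\end{theorem}

The analogue of (2) for simple $6$-knots is due to Richter \cite{Ri}. That paper refers to further unpublished work on simple knots, and we claim no priority for (2).

In section 2 we define the invariant and state a classification theorem valid for all $q\ge2$ (Theorem \ref{main}), which is proved in section 3. Section 4 contains the bordism computations, and section 5 the applications.

\section{The bordism invariant and the statement of the main theorem}

Fix $q\ge2$ and a knot module $A$. Let $K=K(A,q)$, in a functorial model, and let $P=P_A$ be the mapping torus of $t\colon K\to K$. It fibres over $S^1$, and the base point gives a section $S^1\subset P$. We define
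$$W_q(A)=\OS_{2q+2}(P,S^1),\qquad W(A)=W_2(A).$$
The Wang sequence gives a natural exact sequence
\begin{equation}\label{wang}
0\to\OR_{2q+2}(K)/(t-1)\to W_q(A)\stackrel{\partial}{\to}\OR_{2q+1}(K)^{t}\to0,
\end{equation}
where the superscript denotes the invariant elements.

\begin{lemma}\label{framed}
$\OF_{2q+2}(P)\cong\OF_{2q+2}(S^1)\oplus W_q(A)$.
\end{lemma}

\begin{proof}
For $i<2q$ the group $\widetilde H_i(K(A,q))$ is an additive functor of $A$, so $t-1$ acts invertibly on it. Hence $H_i(P,S^1)=0$ for $i<2q$. The map $\OF_j\to\OS_j$ is bijective for $j\le2$ and onto for $j=3$. Therefore $\OF_{2q+2}(P,S^1)\cong W_q(A)$. Finally $S^1$ is a retract of $P$.
\end{proof}

Let $\delta\colon H^q(K;\Q/\z)\to H^{q+1}(K;\z)$ be the Bockstein. For $\beta\in W_q(A)$ and $x,y\in H^q(K;\Q/\z)=\Hom(A,\Q/\z)$ put
$$\ell_\beta(x,y)=\langle x\cup\delta y,\partial\beta\rangle\in\Q/\z .$$
The class $\beta$ also has a fundamental class in $H_{2q+2}(P,S^1)=H_{2q+2}(P)$, and so we have a homomorphism
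$$\cap\beta\colon H^{q+2}(P;\Lambda)\to H_q(P;\Lambda)=A .$$

We will use the following facts about $\Lambda$. It is regular of dimension $2$, so the dual of a finitely generated module is projective. Finitely generated projective modules are free \cite{Sw}. Every maximal ideal contains a prime number, so by the Auslander--Buchsbaum formula a finitely generated module without $\z$-torsion has projective dimension at most $1$. We suppress the conjugation $t\mapsto t^{-1}$ in Poincar\'e duality.

\begin{lemma}\label{cap}
There are natural isomorphisms $H^{q+2}(P;\Lambda)\cong\Ext^2_\Lambda(A,\Lambda)\cong T^\vee$. The form $\ell_\beta$ factors through $T^\vee\times T^\vee$, and its adjoint $T^\vee\to T$ is $\pm\cap\beta$.
\end{lemma}

\begin{proof}
We have $H_{q+1}(K)=0$. The abelian group $H_{q+2}(K)$ has finite rank, so it has no non-zero $\Lambda$-homomorphism to $\Lambda$. The universal coefficient spectral sequence now gives the first isomorphism. Since $A/T$ has projective dimension at most $1$, restriction $H^{q+2}(P_A;\Lambda)\to H^{q+2}(P_T;\Lambda)$ is an isomorphism.

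Let $j\colon H^{q+1}(K;\z)\to H^{q+1}(K;\Lambda)\to H^{q+2}(P;\Lambda)$ be the inclusion of coefficients followed by the Wang homomorphism. If $A=T$, then $H^{q+2}(K;\Lambda)=0$ and $H^{q+1}(K;\Lambda)=T^\vee\otimes\Lambda$. The coinvariants of the latter group are $T^\vee\otimes1$, so $j\delta$ is an isomorphism. By naturality, for general $A$ the map $j\delta$ is the restriction $\Hom(A,\Q/\z)\to T^\vee$ followed by an isomorphism. The image of $\cap\beta$ is finite, hence lies in $T$. The remaining statements follow from $j(z)\cap\beta=\pm z\cap\partial\beta$.
\end{proof}

We call $\beta$ \emph{nonsingular} if $\ell_\beta$ is nonsingular on $T^\vee$, or equivalently if $\cap\beta$ is injective.

Now let $\K$ be a simple $2q$-knot with exterior $X$. The orientations give a generator $t$ of $\pi_1(X)$ and a map $X\to S^1$, and $A=\pi_q(X)=H_q(X;\Lambda)$ is a knot module. The lifts of $X\to S^1$ to maps $(X,\partial X)\to(P,S^1)$ are classified by $H^q(X,\partial X;A)$. Since $t-1$ is invertible, $H^*(\partial X;A)=0$, and this group is $H^q(X;A)=\Hom_\Lambda(A,A)$. Let $u$ be the lift corresponding to the identity. We give $X$ the spin structure induced from $S^{2q+2}$ and define
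$$\beta(\K)=[X,u]\in W_q(A).$$
The class $\partial\beta(\K)$ is represented by a Seifert manifold. The form $\ell_{\beta(\K)}$ is the cohomological version of the pairing of Farber \cite{Fa77} and Levine \cite{Le77}.

\begin{theorem}\label{main}
For $q\ge2$, the assignment $\K\mapsto(\pi_q(X),\beta(\K))$ is a bijection from the isotopy classes of simple $2q$-knots to the isomorphism classes of pairs $(A,\beta)$, where $A$ is a knot module and $\beta\in W_q(A)$ is nonsingular.
\end{theorem}

\begin{remark}\label{poly}
For an abelian group $A$ let $\Phi(A)$ be the group defined by the relations \eqref{rel} alone, so that $C(A)=\Phi(A)/(t-1)$. Let $F$ be free abelian of finite rank with dual $F^*$. We show in Lemma \ref{free} that $\Phi(F)$ is the group of odd integer valued polynomials of degree at most $3$ on $F^*$. Taking third differences gives an exact sequence
$$0\to F\to\Phi(F)\to H_6(K(F,2))\to\textstyle\bigwedge^2(F/2)\to0 .$$
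Here $H_6(K(F,2))$ is the group of symmetric trilinear forms $\nu$ on $F^*$, and the last map sends $\nu$ to $\nu(x,x,y)+\nu(x,y,y)$ mod $2$.

For a $4$-knot with torsion free $A$ one finds $\gamma$ as follows. Do surgery on the knot and cut the result along a closed Seifert manifold. Close up the two ends by a spin null-bordism over $K$ and its translate by $t$. Then $\gamma$ is the class of the polynomial $x^3/6-p_1x/24$ of this closed $6$-manifold.
\end{remark}

\begin{eg}
Let $A=(\Lambda/(t-2))^g=\z[1/2]^g$. Then $C(A)=\Phi(\z^g)/(2_*-1)$. The map $2_*-1$ is the identity on linear terms and multiplication by $7$ on cubic terms. So $C(A)$ is the group of cubic forms in $g$ variables over $\mathbb F_7$. Since $GL_g(\z[1/2])\to GL_g(\mathbb F_7)$ is onto, the simple $4$-knots with module $A$ correspond to these forms up to linear equivalence. For $g=1$ there are four knots, and exactly one of them is doubly slice.
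\end{eg}

\begin{eg}
Let $A=\Lambda/(t^2-t+1)$. The determinant of $t-1$ is $4$ on both $\Phi(A)$ and $H_6(K)$, so $C(A)$ and $H_6(P)$ have order $4$. The automorphisms of $A$ are the powers of $t$, so there are exactly four simple $4$-knots with this module. By Remark \ref{poly} the map $C(A)\to H_6(P)$ has cokernel $\z/2$, and hence kernel $\z/2$. Thus, unlike in \cite{KS}, the homology class does not determine the bordism class.
\end{eg}

\section{Proof of Theorem \ref{main}}

Put $m=q+1\ge3$. We first recall what we need from surgery theory \cite[Chapters 1 and 5]{Wa}. Framed always means stably framed.

Since $A$ is finitely presented, $P$ has a model with finite $m$-skeleton. So a map from a compact framed manifold of dimension at least $2m$ to $P$ can be made $m$-connected by framed surgeries in the interior.

Let $N$ be a framed $2m$-manifold with fundamental group $\z$. An element of $\pi_m(N)$ determines a regular homotopy class of immersions of $S^m\times D^m$, by the condition that the framing extends over $D^{m+1}\times D^m$. Intersections and self-intersections define a $(-1)^m$-quadratic form $(\lambda,\mu)$ over $\Lambda$ on $\pi_m(N)$, and $\lambda$ is induced by the intersection form on $H_m(N;\Lambda)$. If the form vanishes on the span of $e_1,\dots,e_r$, then these classes are represented by disjoint embeddings, and we can do framed surgery on them. A map to $P$ extends over the trace, as $\pi_m(P)=0$. If moreover there are classes $f_j$ with $\lambda(e_i,f_j)=\delta_{ij}$, then the surgery replaces $H_m(N;\Lambda)$ by $\langle e_i\rangle^\perp/\langle e_i\rangle$ and leaves the other homology modules unchanged.

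\begin{lemma}\label{adjoint}
Let $M$ be a closed spin $2m$-manifold with an $m$-connected map $u\colon M\to P$ representing $\beta\in W_q(A)$, and let $H=H_m(M;\Lambda)$. The adjoint $H\to\Hom_\Lambda(H,\Lambda)$ of the intersection form has kernel $\Ext^1_\Lambda(A,\Lambda)$. It is onto if and only if $\beta$ is nonsingular.
\end{lemma}

\begin{proof}
The universal coefficient spectral sequence gives an exact sequence
\begin{multline*}
0\to\Ext^1_\Lambda(A,\Lambda)\to H^m(M;\Lambda)\to\Hom_\Lambda(H,\Lambda)\\
\to\Ext^2_\Lambda(A,\Lambda)\to H^{m+1}(M;\Lambda).
\end{multline*}
Under Poincar\'e duality the map to $\Hom_\Lambda(H,\Lambda)$ becomes the adjoint. The last map is $u^*$, and under Poincar\'e duality it becomes $\cap\beta$.
\end{proof}

\begin{lemma}\label{zero}
Let $X$ be the exterior of a simple $2q$-knot, with a framing which extends over $S^{2m}$. Then $\lambda$ and $\mu$ vanish on $\pi_m(X)$.
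\end{lemma}

\begin{proof}
The module $H_m(X;\Lambda)$ is $\Lambda$-torsion, so $\lambda=0$. The equation $\lambda(x,x)=\mu(x)+(-1)^m\overline{\mu(x)}$ then shows that $\mu(x)$ has only a constant term. This term is the self-intersection number of the immersion in $S^{2m}$. It vanishes because $x$ is null-homotopic there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M=X\cup(D^{2q+1}\times S^1)$ be the result of surgery on a simple knot $\K$. We extend $u$ to $M$ by mapping the second piece to $S^1\subset P$. The extension is $m$-connected and represents $\beta(\K)$. As $H_m(M;\Lambda)$ is $\Lambda$-torsion, $\beta(\K)$ is nonsingular by Lemma \ref{adjoint}.

\smallskip

\emph{Surjectivity.} Let $\beta$ be nonsingular. By Lemma \ref{framed} we can represent $(0,\beta)\in\OF_{2m}(P)$ by an $m$-connected map $M\to P$. By Lemma \ref{adjoint},
$$H_m(M;\Lambda)=R\oplus F,$$
where $R\cong\Ext^1_\Lambda(A,\Lambda)$ is the radical of the intersection form and $F$ is free and nonsingular. Note that $t-1$ is invertible on $R$. The universal cover of $M$ is $(q-1)$-connected, so $\pi_m(M)\to H_m(M;\Lambda)$ is onto. We lift $F$ to $\pi_m(M)$ and obtain a nonsingular quadratic form $(F,\lambda,\mu)$.

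Framed surgery on a generator of $\pi_1(M)$ gives a $q$-connected manifold with quadratic form $F\otimes_\Lambda\z$. This manifold is framed null-bordant, so the form is zero in $L_{2m}(\z)$. The map $L_{2m}(\Lambda)\to L_{2m}(\z)$ is an isomorphism \cite{Sh}. Hence $F$ becomes hyperbolic after we add copies of $S^m\times S^m$ with the bounding framing to $M$. We do surgery on a basis of a Lagrangian, and may then assume that $H_m(M;\Lambda)=R$.

Now $H_i(M;\z)=0$ for $2\le i\le m$ by the Wang sequence. Framed surgery on a generator of $\pi_1(M)$ therefore gives a homotopy sphere of dimension $2m$. It bounds a framed manifold, so it is $S^{2m}$ \cite{KM}. The belt sphere of this surgery is a simple knot $\K$ with module $A$. The spin structures on its exterior induced from $M$ and from $S^{2m}$ agree. We may assume that a tubular neighbourhood of the circle is mapped to $S^1\subset P$, and so $\beta(\K)=\beta$.

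\smallskip

\emph{Injectivity.} Let $\K_0$ and $\K_1$ have the same invariant $(A,\beta)$. All knots of even dimension are slice \cite{Ker}, so there is a concordance from $\K_0$ to $\K_1$ in $S^{2m}\times I$. We use it to identify the tubular neighbourhoods of the two knots, and we frame $X_0$ and $X_1$ by a framing of $S^{2m}\times I$. The exterior of the concordance is a framed null-bordism of $X_0\cup-X_1$ over $S^1$. The class of $X_0\cup-X_1\to P$ in $W_q(A)$ is $\beta-\beta=0$. By Lemma \ref{framed} there is a framed bordism $Z\to P$ from $X_0$ to $X_1$ relative to the boundary. We make the map $Z\to P$ $m$-connected.

As in the proof of \cite[Theorem 2]{Kr}, this gives a stable diffeomorphism. Both pairs $(Z,X_i)$ are $(m-1)$-connected, so $Z$ has a handle decomposition on $X_0$ with handles of index $m$ and $m+1$ only \cite{Wa71}. Since $\pi_{m-1}(X_i)\cong\pi_{m-1}(Z)$, the $m$-handles, seen from either end, are attached along null-homotopic spheres. These are standard by general position. As $Z$ is framed, the middle level is
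$$N=X_0\#r(S^m\times S^m)=X_1\#r(S^m\times S^m).$$
The two numbers of summands agree because $\chi(X_0)=\chi(X_1)$. Let $e_i,f_i$ be the standard spheres of the second decomposition, where the $e_i$ are the attaching spheres of the $(m+1)$-handles. Then $\lambda$ and $\mu$ vanish on the span of the $e_i$.

We now cancel the summands. Choose a ball in $S^{2m}$ which meets $\K_0$ in a standard disc and meets $X_0$ in $Y\cong S^1\times D^{2m-1}$. We may assume that the connected sums with $X_0$ are formed inside $Y$. Put $Y_r=Y\#r(S^m\times S^m)\subset N$. There is an orthogonal decomposition
$$\pi_m(N)=\pi_m(X_0)\oplus\pi_m(Y_r),\qquad\pi_m(Y_r)=\Lambda^{2r}.$$
Let $e_i',f_i'$ be the components of $e_i,f_i$ in the second summand. By Lemma \ref{zero} the projection to this summand preserves $\lambda$ and $\mu$. Hence the $e_i',f_i'$ span a nonsingular submodule of rank $2r$, which must be all of $\Lambda^{2r}$, and the $e_i'$ span a Lagrangian. We do surgery on the $e_i'$ inside $Y_r$. This turns $Y_r$ into a manifold $Y'\simeq S^1$, and $N$ into
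$$X_0'=(X_0\setminus Y)\cup Y'.$$

On the other hand, surgery on the $f_i$ with the product framings turns $N$ into $X_1$. Since $\lambda(e_i',f_j)=\delta_{ij}$, the union of the two traces along $N$ is an $h$-cobordism. The Whitehead group of $\z$ vanishes, so $X_0'\cong X_1$ relative to the boundary.

Glue the tubular neighbourhoods back in. We find that $(S^{2m},\K_1)$ is the connected sum of $(S^{2m},\K_0)$ with a pair $(\Sigma,\K')$ whose exterior is homotopy equivalent to $Y'\simeq S^1$. In particular $\Sigma\cong S^{2m}$. An $n$-knot, $n\ge4$, whose exterior is a homotopy circle is trivial \cite{Le65}. So there is a diffeomorphism $(S^{2m},\K_0)\cong(S^{2m},\K_1)$ preserving both orientations. After composition with a diffeomorphism supported in a ball disjoint from $\K_1$, it is isotopic to the identity of $S^{2m}$. Thus the knots are isotopic.
\end{proof}

\section{Proof of Theorems \ref{four} and \ref{six}}

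For $q=2$ we have to compute the outer terms of \eqref{wang} as functors of $A$. The group $\OS_6(K(A,2))$ was studied by Zhubr \cite{Zh} in terms of characteristic numbers. We need a description by generators and relations. For $a\in A$ let $c(a)\in\OS_6(K(A,2))$ be the class of the map $\mathbb CP^3\to K(A,2)$ which sends the generator of $\pi_2$ to $a$.

\begin{lemma}\label{free}
Let $F$ be free abelian of finite rank. For $j=2,\dots,6$ the group $\OR_j(K(F,2))$ is naturally isomorphic to
$$F,\quad0,\quad S^2F,\quad0,\quad\Phi(F),$$
where $S^2F$ is the symmetric square. The last isomorphism sends $c(a)$ to $[a]$. Moreover $[a]\mapsto(a^3-a)/6$ identifies $\Phi(F)$ with the group $\mathcal P$ of odd integer valued polynomials of degree at most $3$ on $F^*$.
\end{lemma}

\begin{proof}
The homology of $K(F,2)$ is torsion free and lies in even degrees, and its reduced mod $2$ cohomology is exact with respect to $Sq^2$. In the Atiyah--Hirzebruch spectral sequence $d_2$ is dual to $Sq^2$. So the only terms which survive in degrees at most $5$ are $H_2=F$ and the kernel of $H_4\to H_2/2$. This kernel is the group $S^2F$ of even symmetric forms on $F^*$.

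A class in degree $6$ is represented by a simply connected spin manifold with $H_2=F$. Wall \cite{Wa66} showed that such a manifold is determined by its cubic form, by $p_1$ and by its third Betti number, and that $x^3/6-p_1x/24$ is an integer for all $x\in H^2=F^*$. This polynomial defines a homomorphism $\chi\colon\OS_6(K(F,2))\to\mathcal P$. If it vanishes, the manifold is a connected sum of copies of $S^2\times S^4$ and $S^3\times S^3$, which bounds over $K(F,2)$. So $\chi$ is injective. Since $\chi(c(a))=(a^3-a)/6$, the classes $c(a)$ satisfy \eqref{rel}. It remains to show that the composite $\Phi(F)\to\mathcal P$ is bijective.

The second and third cross effects of $(a^3-a)/6$ are $ab(a+b)/2$ and $abc$, and $[2a]-8[a]$ is mapped to $a$. Let $a_1,\dots,a_g$ be a basis of $F$. The cubic part of an element of $\mathcal P$ is an integral combination of the $a_i^3/6$, $a_i^2a_j/2$ and $a_ia_ja_k$. So modulo the image of $\Phi(F)$ the element has the form
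$$\sum_{i<j}n_{ij}a_i^2a_j/2+\sum_i n_ia_i .$$
Integrality forces $n_i\in\z$ and $n_{ij}\in2\z$. Thus the map is onto.

The group $\Phi(F)$ is $I/(I^4+(1+\tau)I)$, where $I$ is the augmentation ideal of $\z[F]$ and $\tau$ is induced by $a\mapsto-a$. It is generated by the monomials of degrees $1$ to $3$ in the elements $y_i\in I$ corresponding to $[a_i]$. Modulo $I^4$ we have
$$(1+\tau)y_i=y_i^2-y_i^3,\qquad(1+\tau)y_iy_j=2y_iy_j-y_i^2y_j-y_iy_j^2 .$$
So we may omit $y_i^3$, and $y_iy_j^2$ for $i<j$. There remain $2g+2\binom g2+\binom g3$ generators. This is the rank of $\mathcal P$, so the map is injective.
\end{proof}

\begin{lemma}\label{general}
Let $A$ be an abelian group with finite torsion subgroup $T$.
\begin{enumerate}
\item $[a]\mapsto c(a)$ is an isomorphism $\Phi(A)\to\OS_6(K(A,2))$.
\item $v\mapsto\langle x\cup\delta y,v\rangle$ is an isomorphism from $\OS_5(K(A,2))$ to the group of alternating forms $T^\vee\times T^\vee\to\Q/\z$.
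\end{enumerate}
\end{lemma}

\begin{proof}
The group $A$ is the direct limit of its finitely generated subgroups containing $T$, so we may assume that it is finitely generated. Let $F_\bullet\to A$ be a simplicial resolution by free abelian groups of finite rank. The realization of $K(F_\bullet,2)$ is $K(A,2)$, and there is a spectral sequence
$$E^2_{p,j}=\pi_p\,\OR_j(K(F_\bullet,2))\Longrightarrow\OR_{p+j}(K(A,2)).$$
By Lemma \ref{free} the only non-zero rows with $j\le5$ are $\pi_pF_\bullet$ for $j=2$ and $\pi_pS^2F_\bullet$ for $j=4$. The first is concentrated in $p=0$.

To compute the second, write $A$ as a sum of cyclic groups, with finite summands $\z/n_i$. For $\z/n$ take the resolution corresponding to $n\colon\z\to\z$. The normalized complex of $S^2F_\bullet$ is then $\z\to\z^2\to\z$, and cancelling the isomorphism $\z\otimes\z\to S^2\z$ leaves $n\colon\z\to\z$ in degrees $1$ and $0$. Thus a cyclic summand contributes only to $p=0$. A pair of summands contributes its tensor product to $p=0$ and its torsion product to $p=1$. Hence $E^2_{p,4}=0$ for $p\ge2$, and $E^2_{1,4}$ has order $\prod_{i<j}\gcd(n_i,n_j)$.

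It follows that $\OS_6(K(A,2))=E^2_{0,6}$ is the coequalizer of $\Phi(F_1)\rightrightarrows\Phi(F_0)$. This is $\Phi(A)$, since $A$ is the coequalizer of the sets $F_1\rightrightarrows F_0$ and the relations \eqref{rel} lift to $F_0$. This proves (1).

It also follows that the two groups in (2) have the same order. Every class in degree $5$ is represented by a simply connected spin manifold. Such a manifold has alternating linking form, and for each $n$ there is one, $V_n$, with $H_2=(\z/n)^2$ \cite{Ba}. So the map in (2) is well defined. For $n=\gcd(n_i,n_j)$, map $V_n$ to $K(A,2)$ by including the two summands of $H_2(V_n)$ into $\z/n_i$ and $\z/n_j$. The resulting form has a value of order $n$ on the $i$-th and $j$-th generators of $T^\vee$, and vanishes on the other pairs of generators. These forms generate all alternating forms. So the map is onto, and hence bijective.
\end{proof}

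\begin{proof}[Proof of Theorem \ref{four}]
By Lemma \ref{general} the sequence \eqref{wang} becomes the stated exact sequence, with $\beta\mapsto\ell_\beta$. So (1) follows from Theorem \ref{main}.

If $A$ has no $2$-torsion, then $L(A)$ has odd order. The automorphism $-1$ of $A$ acts by $-1$ on $C(A)$ and trivially on $L(A)$. For $\ell\in L(A)$ choose a lift $w\in W(A)$ of $\ell/2$ and put $s(\ell)=w+(-1)_*w$. This is independent of $w$, so $s$ is a natural splitting. Setting $\gamma=\beta-s(\ell_\beta)$ gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{six}]
We use the quadratic stage of the Goodwillie tower of $\Sigma^\infty\Omega^\infty$, in the following form \cite{AK, Ku}. Let $\mathcal Y$ be a $(q-1)$-connected spectrum, let $\mathcal F$ be the fibre of $\Sigma^\infty\Omega^\infty\mathcal Y\to\mathcal Y$, and let $D_2\mathcal Y=(\mathcal Y\wedge\mathcal Y)_{h\z/2}$. There is a natural map $\mathcal F\to D_2\mathcal Y$ with $(3q-1)$-connected fibre. Its composite with the transfer $D_2\mathcal Y\to\mathcal Y\wedge\mathcal Y$ is induced by the diagonal of $\Omega^\infty\mathcal Y$.

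Take $\mathcal Y=\Sigma^qHA$ and form homotopy orbits for the action of $t$. We have $(\Sigma^\infty K)_{h\z}=\Sigma^\infty(P/S^1)$, and $\mathcal Y_{h\z}$ is contractible because $t-1$ is invertible. For $q\ge3$ we have $3q-1\ge2q+2$, and so
$$W_q(A)\cong\OS_{2q+2}\big((D_2\mathcal Y)_{h\z}\big).$$
Now $D_2(\Sigma^4\mathcal Y)=(S^{4+4\sigma}\wedge\mathcal Y\wedge\mathcal Y)_{h\z/2}$, where $\sigma$ is the sign representation. The bundle $4\sigma$ over $\mathbb RP^\infty$ is spin. The Thom isomorphism therefore gives $W_{q+4}(A)\cong W_q(A)$, naturally in $A$.

The Thom isomorphism commutes up to sign with the Wang boundary and with the transfer. The classes $x$ and $\delta y$ come from $\mathcal Y$, and $\ell_\beta(x,y)$ is the value of $x\wedge\delta y$ on the transfer of the Wang boundary of $\beta$. So $\ell_\beta$ is preserved up to sign, and nonsingular elements correspond to each other. Now apply Theorem \ref{main}.
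\end{proof}

\section{Proof of Theorem \ref{appl}}

In this section $q=2$, and (co)homology has coefficients in $\Lambda$ unless others are indicated. Let $M=X\cup(D^5\times S^1)$ be the result of surgery on $\K$. Since $\pi_4(SO)=0$, the framing of $S^6$ extends over the trace. As $\OF_5=0$, the framed manifold $M$ represents $(0,\beta)$ in the decomposition of Lemma \ref{framed}.

\begin{lemma}\label{side}
Suppose that $A=A_+\oplus A_-$ and that $\beta$ maps to zero in both groups $W(A_\pm)$. Then $M$ bounds compact manifolds $Z_\pm$ such that $\pi_1(M)\cong\pi_1(Z_\pm)$, the map $H_2(M)\to H_2(Z_\pm)$ is the projection to $A_\pm$, and $H_3(M)\to H_3(Z_\pm)$ is onto.
\end{lemma}

\begin{proof}
We construct $Z_+$. Let $T_\pm$ be the torsion subgroup of $A_\pm$. The nonsingular form $\ell_\beta$ vanishes on $T_+^\vee$ and on $T_-^\vee$, so $\cap\beta$ maps $T_+^\vee$ isomorphically onto $T_-$.

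There is a framed null-bordism $Z$ of $M$ over $P_{A_+}$, and we make $Z\to P_{A_+}$ $3$-connected. Embed $S^1\vee\bigvee_rS^3$ in the interior of $Z$ so that the circle generates $\pi_1(Z)$ and the spheres generate $H_3(Z)$. Let $U$ be a regular neighbourhood and let $Z_0$ be the closure of its complement. Then $\partial U=(S^1\times S^5)\#r(S^3\times S^3)$, and $H=H_3(\partial U)=\pi_3(\partial U)$ is a nonsingular quadratic module of rank $2r$. By general position $\pi_1(Z_0)=\z$ and $\pi_2(Z_0)=A_+$. By excision
$$H_2(Z_0,\partial U)=A_+,\qquad H_i(Z_0,\partial U)=0\quad(i=0,1,3).$$
So $H$ maps onto $Q=\operatorname{coker}(H_3(M)\to H_3(Z_0))$. We claim that the kernel $V$ is a Lagrangian.

The universal coefficient spectral sequence and the sequence of the pair $(Z_0,M)$ give exact sequences
\begin{gather*}
0\to\Ext^2_\Lambda(A_+,\Lambda)\to H^4(Z_0,\partial U)\to G\to0,\\
0\to Q\to H_3(Z_0,M)\to A_-\to0,
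\end{gather*}
where $G=\Hom_\Lambda(H_4(Z_0,\partial U),\Lambda)$ is free. The middle terms are identified by duality. The resulting map $T_+^\vee=\Ext^2_\Lambda(A_+,\Lambda)\to A_-$ is $\pm\cap\beta$, so it is an isomorphism onto $T_-$. Dividing by this submodule, we get an exact sequence
$$0\to Q\to G\to A_-/T_-\to0 .$$
Thus $Q$ is projective, and $V$ is a direct summand of $H$. Its rank is $r$, by duality over the field $\Q(t)$ and because $H_3(M)$ is $\Lambda$-torsion.

Let $v\in V$. Compare Whitehead's exact sequences $\Gamma(\pi_2)\to\pi_3\to H_3\to0$ for $M$ and $Z_0$. Since $\Gamma(A)\to\Gamma(A_+)$ is onto, $v$ is homotopic in $Z_0$ to an element of $\pi_3(M)$. Such homotopies can be taken to be framed immersions of $S^3\times I$. Their arcs of intersection and self-intersection show that $\lambda$ and $\mu$ agree up to sign at the two ends. The form vanishes on $\pi_3(M)=\pi_3(X)$ by Lemma \ref{zero}. So it vanishes on $V$, which proves the claim.

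Choose a Lagrangian $V'$ complementary to $V$, and attach $4$-handles to $Z_0$ along a basis of $V'$. This kills $Q$ and does not change $\pi_1$ or $H_2$. It replaces $\partial U$ by an orientable $6$-manifold with fundamental group $\z$ whose universal cover is homotopy equivalent to $S^5$. This manifold fibres over $S^1$ with fibre a homotopy sphere \cite{BL}. As there are no exotic spheres in dimensions $5$ and $6$, it is $S^1\times S^5$. We fill it in with $S^1\times D^6$ to obtain $Z_+$.
\end{proof}

\begin{lemma}\label{eta}
Multiplication by the generator $\eta$ of $\OS_1$ is zero on $\OS_5(K(A,2))$.
\end{lemma}

\begin{proof}
By the proof of Lemma \ref{general} it suffices to treat $V_n\to K((\z/n)^2,2)$. Since $2\eta=0$ we may assume that $n$ is even. Lift $\eta[V_n]\in\Phi((\z/n)^2)$ to a polynomial
$$f(a)+g(b)+(k\,a^2b+l\,ab^2)/2\in\Phi(\z a\oplus\z b).$$
We have $\OS_5(K(\z/n,2))=0$. Projecting to the two summands shows that $f(a)$ and $g(b)$ map to zero in $\Phi((\z/n)^2)$.

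Modulo $n$, the integers $k$ and $l$ are triple cup products of classes in $H^2(S^1\times V_n;\z/n)$ pulled back from $V_n$. So $k$ and $l$ are divisible by $n$. The third cross effect of $na,a,b$ is $na^2b$, and the second cross effect of $na,b$ is $\frac n2\cdot na^2b+\frac n2ab^2$. Both map to zero in $\Phi((\z/n)^2)$. Hence so does $\frac n2ab^2$, and by symmetry $\frac n2a^2b$. Thus $\eta[V_n]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{appl}]
(1) If $\K$ is doubly slice, the exterior of the trivial $5$-knot is a union $Z_+\cup_XZ_-$ of two disc exteriors. The group $\pi_1(X)=\z$ injects into both $\pi_1(Z_\pm)$, and the amalgamated product is $\z$. So $\pi_1(Z_\pm)=\z$. The Mayer--Vietoris sequence gives $A\cong A_+\oplus A_-$ with $A_\pm=\pi_2(Z_\pm)$. The construction of $u$ in section 2 applies to $(Z_\pm,D^5\times S^1)$, and gives a spin null-bordism of the image of $\beta$ in $W(A_\pm)$.

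Conversely, take $Z_\pm$ from Lemma \ref{side} and let $N=Z_+\cup_MZ_-$. By Lemma \ref{adjoint},
$$H_3(M)\cong H^3(M)=\Ext^1_\Lambda(A_+,\Lambda)\oplus\Ext^1_\Lambda(A_-,\Lambda).$$
The classes in the first summand extend over $Z_+$, so their duals vanish in $H_3(Z_+)$. Likewise the second summand vanishes in $H_3(Z_-)$. Since $H_3(M)$ maps onto each $H_3(Z_\pm)$, it maps onto their direct sum. The Mayer--Vietoris sequence gives $H_2(N)=H_3(N)=0$. By duality the universal cover of $N$ is homotopy equivalent to $S^6$.

The manifold $Z_+\cup_XZ_-$ is the exterior of a circle generating $\pi_1(N)$, so it is a homotopy circle. Attach $D^5\times D^2$ to each $Z_\pm$. We obtain a $5$-knot in a homotopy $7$-sphere which meets an embedded $S^6$ in $\K$. A connected sum in the interior of $Z_+$ makes the homotopy sphere standard. The $6$-sphere is then standard by the $h$-cobordism theorem, and the $5$-knot is trivial by \cite{Le65}.

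(2) Suppose that $\K'$ has the same exterior $X$. We choose the orientations so that the orientation of $X$ and the generator $t$ are the same for both knots. The two spin structures on $X$ either agree or differ by the class dual to a Seifert manifold. In the second case $\beta(\K')-\beta(\K)$ is the image of $\eta\cdot\partial\beta(\K)$ in $W(A)$, which is zero by Lemma \ref{eta}. Now apply Theorem \ref{main}.
\end{proof}

\section{Appendix}

Here we describe $W(A)$ without reference to bordism, for an arbitrary knot module $A$. Take for $K(T,2)$ the simplicial set whose $k$-simplices are the normalized $T$-valued $2$-cocycles on $\Delta^k$. Its mapping torus $P_T$ is finite in each degree and is functorial in $T$. Consider the pairs of normalized cochains
$$(p,w)\in C^5(P_T;\z/2)\times C^6(P_T;\Q/\z),\qquad dp=0,\quad dw=\tfrac12\,p\cup_3p .$$
Two pairs are equivalent if they are the two restrictions of such a pair on $P_T\times\Delta^1$. Let $G(T)$ be the set of equivalence classes, with the addition
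$$(p,w)+(p',w')=(p+p',\,w+w'+\tfrac12\,p\cup_4p').$$
Cochain descriptions of this kind for spin bordism were developed by Brumfiel and Morgan \cite{BM}.

\begin{proposition}
The group $G(T)$ is finite, and there are natural isomorphisms
$$W(T)\cong\Hom(G(T),\Q/\z),\qquad W(A)\cong\big(C(A)\oplus W(T)\big)/C(T),$$
where $C(T)$ is embedded antidiagonally.
\end{proposition}

\begin{proof}
The second isomorphism follows from the exact sequences of Theorem \ref{four}, because $L(T)=L(A)$. The groups $C(T)$ and $L(T)$ are finite, and so is $W(T)$.

Let $E$ be the Postnikov truncation of $MSpin$ with homotopy groups $\z$ and $\z/2$ in degrees $0$ and $1$. The homology of $(P_T,S^1)$ vanishes below degree $4$. So $W(T)\to E_6(P_T,S^1)=E_6(P_T)$ is onto, with kernel $\eta^2\cdot\OS_4(P_T,S^1)$. By the Wang sequence and the spectral sequence in Lemma \ref{general}, the group $\OS_4(P_T,S^1)$ is a quotient of $\OR_4(K(F_0,2))$ with $F_0$ free. On this group $\eta$ acts by zero, by Lemma \ref{free}. Hence $W(T)\cong E_6(P_T)$.

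The functor $\Hom(E_6(-),\Q/\z)$ is represented by a space $B$ with two homotopy groups, $\pi_5=\z/2$ and $\pi_6=\Q/\z$. Since $\eta$ acts non-trivially, its $k$-invariant is $\frac12Sq^2$. The pairs $(p,w)$ are the simplicial maps into the standard Kan complex with this $k$-invariant, and equivalence is homotopy. The addition formula defines an $H$-space structure on $B$. This structure is unique, as $[B\wedge B,B]=0$. Thus $G(T)\cong\Hom(W(T),\Q/\z)$, and the first isomorphism follows.
\end{proof}

\end{document}
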